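# Exact Spin Noise Tests of Many-Body Localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-beam spin noise spectroscopy has been proposed as a passive way to tell many-body localization (MBL) from Anderson localization and from a delocalized phase. We study passive noise rigorously in the infinite random-field XXZ chain. If the fields have a Gaussian part, however small, the disorder-averaged one- and two-beam spectra are smooth in frequency and disorder strength at every positive temperature, and analytic at high temperature. At strong disorder we obtain the two-beam line shape in closed form, with an error bound. It contains a noninteracting background that overtakes the interaction signal below a temperature proportional to the squared disorder strength. We then construct a third-order noise signal with neither limitation. For every temperature and field distribution, it vanishes identically in the Anderson insulator, averages to zero at long times in a delocalized phase, and keeps a plateau in an MBL phase.

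---

Noninteracting particles on a disordered chain are Anderson localized (AL) [1]. With interactions, the chain is expected to be delocalized at weak disorder and MBL at strong disorder [2,3]. The mathematical picture is incomplete. For the random XXZ chain in its Ising regime, localization is proved in fixed energy intervals [4]. The proofs in Refs. [5,6], which cover the whole spectrum of related chains, assume limited level attraction. It is therefore useful to have an experimental test that is exact whichever phase is realized.

Both localized phases are insulators, so transport does not tell them apart. A nonlocal spin echo does [7], but it requires pulses. Local spectral functions also carry signatures of MBL [8]. Roy, Singh and Moessner [9] proposed a passive test, in which the transverse spin noise seen by two adjacent probe beams is cross-correlated. They found different averaged spectra in the three phases. Their evidence was exact diagonalization of 12 spins, mostly at very high temperature, and a stochastic model with two fitted rates.

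Here we give three results for the infinite chain. The first shows that these averaged spectra change smoothly through any localization transition. The second replaces the fitted model by a parameter-free line shape and shows when the two-beam test stops separating AL from MBL. The third gives a passive signal that separates all three phases exactly, using the established framework of higher-order spin noise [10,11]. To our knowledge these results are new. The first two are proved in the Supplemental Material.

The Hamiltonian is

$$H=\sum_i\big[J_\perp(S^x_iS^x_{i+1}+S^y_iS^y_{i+1})+J_zS^z_iS^z_{i+1}+h_iS^z_i\big],\qquad h_i=\eta u_i+\sigma g_i. \tag{1}$$

The $u_i$ are uniform on $[-1,1]$, the $g_i$ are standard Gaussians, and all are independent. Ref. [9] has $\sigma=0$. Each bond term has norm

$$\kappa=|J_\perp|/2+|J_z|/4.$$

We write $\langle\cdot\rangle$ for the thermal average at $\beta=1/T$, taken as the limit of open chains, and $\mathbb E$ for the disorder average. The symbols $A$ and $c$ denote positive constants that may change from line to line.

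The transverse noise is described by

$$\mathcal C_r(t)=\mathbb E\langle\{S^x_0(t),S^x_r\}\rangle,\qquad P_r(\omega)=\int dt\,e^{i\omega t}\,\mathcal C_r(t).$$

For beams covering finite sets of spins $I$ and $II$, the single-beam signal of Ref. [9] is $\sum_{j,k\in I}\mathcal C_{k-j}$. The two-beam signal is $\mathcal C_{\rm cr}=2\sum_{j\in I,k\in II}\mathcal C_{k-j}$, with spectrum $P_{\rm cr}$.

**Theorem 1.** *Let $\sigma>0$, with $\eta$, $J_\perp$ and $J_z$ arbitrary.*

*(a) For every $0\le\beta<\infty$ and every $r$, $|\mathcal C_r(t)|\le Ae^{-c\sqrt{|t|}}$, and $P_r(\omega)$ is infinitely differentiable in $(\omega,\eta,\sigma)$.*

*(b) If $\beta\kappa\le1/25$, then $P_r(\omega)$ is real analytic in $(\omega,\eta,\sigma)$. With an absolute constant $A$,*

$$|\mathcal C_r(t)|\le Ae^{-\gamma(|t|+|r|/v)},\qquad v=\sigma+192\kappa,\qquad \gamma=\frac{\sigma^2}{32v(1+\beta^2\sigma^2)}. \tag{2}$$

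For the Heisenberg chain, part (b) covers $T\ge18.75J_\perp$ at every disorder strength. This includes the temperature $50J_\perp$ used in Ref. [9].

The mechanism is simple. Up to time $t$, a spin feels only the fields within a distance of order $vt$. Their mean has variance of order $\sigma^2/vt$. Since the total $S^z$ is conserved, this mean rotates the transverse spin rigidly. At $T=\infty$, averaging over it gives a factor $e^{-c\sigma^2t/v}$, whatever the rest of the dynamics does. Averaging over uniform shifts of a potential is the idea behind the regularity of the one-particle density of states [12]. We combine it with a light cone [13] and with control of the thermal state.

Thus the averaged spectra have no singularity of finite order at a localization transition or mobility edge, and none at all at high temperature. Their shapes at weak and strong disorder are joined by a crossover.

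Two features reported in Ref. [9] also need a different reading. The algebraic tails in the localized phases disappear under any Gaussian rounding of the field distribution. Such tails already occur for decoupled spins, where the box distribution gives $\sin(\eta t)/\eta t$. Rapid decay with beam separation does not indicate localization either, since Eq. (2) also holds in a delocalized phase. These statements concern the disorder average. Individual samples can relax more slowly, as can clean chains [14].

We next compute the line shape. Let $\rho$ be the density of $h_i$, and let $(\mathcal H\varphi)(\omega)={\rm P}\!\int dh\,\varphi(h)/(\omega-h)$. Define

$$P_*(\omega)=\pi J_\perp J_z\frac{d}{d\omega}\big[\rho\,\mathcal H\rho\big]+2\pi J_\perp\,\rho\,\mathcal H\big[\rho\tanh(\beta h/2)\big], \tag{3}$$

and let $\mathcal C_*(t)$ be its inverse Fourier transform. For $\sigma=0$, Eq. (3) is understood as a distribution.

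**Theorem 2.** *Let $I$ and $II$ be adjacent intervals of fixed size, and let $\beta\kappa\le1/25$. For all $\eta,\sigma\ge0$, not both zero,*

$$|\mathcal C_{\rm cr}(t)-\mathcal C_*(t)|\le A\kappa^2\Big[\kappa|t|^3+\beta\big(\beta+|t|+(\eta+\sigma)t^2\big)\Big]. \tag{4}$$

*If also $\sigma\ge25\kappa$, $\beta\sigma\le1$, and $\eta/\sigma$ is bounded, then*

$$\sup_\omega|P_{\rm cr}(\omega)-P_*(\omega)|\le A\,\frac\kappa\sigma\ln^4\!\Big(\frac\sigma\kappa\Big)\Big[\frac{\kappa^2}{\sigma^3}+\frac{\beta\kappa}{\sigma}\Big]. \tag{5}$$

*The constant $A$ depends only on the beam sizes and, in Eq. (5), on the bound for $\eta/\sigma$.*

When $J_\perp$ and $J_z$ are comparable, the bracket in Eq. (5) is the size of the two terms in Eq. (3). The relative error therefore vanishes at strong disorder, uniformly in frequency.

The first term of Eq. (3) is the interaction signal. It has zero area. For box disorder it equals $\pi J_\perp J_z/[2\eta(\eta^2-\omega^2)]$ inside the band, with compensating weight at the edges.

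The second term does not contain $J_z$. The cross-correlation of a free-fermion chain is known to vanish at $T=\infty$ [15], and this term shows how that zero is lost at finite temperature. For Gaussian fields with $\beta\sigma\ll1$,

$$P_*(0)\simeq\pi J_\perp\rho(0)\big(J_z/\sigma^2-\beta\big).$$

The same formula holds for box fields with $\sigma$ replaced by $\eta$.

The two terms compete at $T_*=\sigma^2/|J_z|$. For $\sigma\le T\ll T_*$ and comparable couplings, Eq. (5) shows that the interacting and AL spectra agree to leading order. Ref. [9] found the AL signal much weaker than the MBL signal at $T=50J_\perp$, but comparable to it at $T=10J_\perp$. Their parameters give $\eta^2/J_z=25J_\perp$, between these two temperatures, although they lie outside the range of Eq. (5).

We now construct a signal without these limitations. Let

$$M=S^z_{-1}+S^z_1,\qquad \delta M=M-\langle M\rangle,$$

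where the mean is subtracted in each sample. One probe records $\delta M$. After a delay $t$, two probes record $S^x_0$ and $S^y_0$, a short time $s$ apart. For weak measurements, the third moment of these records is $K/4$ [11], where

$$K(t,s)=\mathbb E\big\langle\big\{\{S^y_0(t+s),S^x_0(t)\},\delta M\big\}\big\rangle. \tag{6}$$

No pulses are applied. Let $\Pi$ be the orthogonal projection onto conserved operators for the norm $\|X\|_\beta^2=\frac12\langle\{X^\dagger,X\}\rangle$.

**Theorem 3.** *For any field distribution, any couplings and any $0\le\beta<\infty$,*

$$\Big|K(t,s)-\frac{sJ_z}2\,\mathbb E\big[\cos(h_0s)\,\langle\{\delta M(t),\delta M\}\rangle\big]\Big|\le48\kappa^2s^2 \tag{7}$$

*for all $t$ and $s$. Consequently $B(t)=\lim_{s\to0}K(t,s)/s$ and its long-time average $\overline B$ satisfy*

$$B(t)=\frac{J_z}2\,\mathbb E\langle\{\delta M(t),\delta M\}\rangle,\qquad \overline B=J_z\,\mathbb E\|\Pi\,\delta M\|_\beta^2. \tag{8}$$

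*Moreover, $B\equiv0$ if and only if $J_z=0$.*

*Proof.* Expand to first order in the bond terms, treating the fields exactly. With $e_j=e^{ih_js}$,

$$S^+_0(s)=e_0(1+isJ_zM)S^+_0-J_\perp\sum_{j=\pm1}\frac{e_0-e_j}{h_0-h_j}\,S^z_0S^+_j+R. \tag{9}$$

In the Duhamel remainder $R$, the first commutator involves two bonds and the second at most three. Each commutator costs $2\kappa$, and time ordering gives $s^2/2$. Hence $\|R\|\le12\kappa^2s^2$.

The hopping terms anticommute with $S^x_0$, and $\{S^+_0,S^x_0\}=1/2$. Therefore

$$\{S^y_0(s),S^x_0\}=\tfrac12\big[\sin(h_0s)+sJ_zM\cos(h_0s)\big]+R',\qquad\|R'\|\le12\kappa^2s^2.$$

Evolve this identity by $t$ and correlate it with $\delta M$. The constant term drops out, and $\|\delta M\|\le2$, which gives Eq. (7). Dominated convergence and the mean ergodic theorem give Eq. (8). Finally, $B(0)=J_z\,\mathbb E\langle\delta M^2\rangle$, and this variance is positive because thermal states are faithful [16]. ∎

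The proof is an operator form of the first-moment rule for resonance lines [17]. The Larmor frequency of spin 0 is $h_0+J_zM$, with no contribution from hopping, and $B$ measures how long this frequency remembers the neighboring spins.

We use the usual dynamical definition: an interacting chain is localized if it retains longitudinal memory, $\mathbb E\|\Pi\,\delta M\|_\beta^2>0$, and delocalized otherwise. Theorem 3 then gives an exact classification at every temperature:

- **AL:** $B(t)=0$ for all $t$.
- **Delocalized:** $B(0)\ne0$ and $\overline B=0$.
- **MBL:** $\overline B\ne0$, with the sign of $J_z$.

Any local integral of motion that overlaps $\delta M$ gives a lower bound on $|\overline B|$, by Mazur's inequality [18].

At $T=\infty$ our definition is equivalent to persistence of the single-spin autocorrelation. Indeed, suppose $\Pi M=0$ almost surely. Translation invariance of the disorder gives $\Pi S^z_{j+2}=-\Pi S^z_j$ for all $j$. Then $\Pi S^z_0$ is the projection of $n^{-1}\sum_{k=0}^{n-1}(-1)^kS^z_{2k}$, whose norm tends to zero. The converse is immediate.

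In summary, the averaged two-beam spectrum detects interactions at high enough temperature, with the strong-disorder line shape of Eq. (3), but it passes smoothly through a localization transition. The third-order signal has no Anderson background, and its plateau is an order parameter for MBL.

Three limits should be kept in mind. Theorem 1 and Eq. (5) need $\sigma>0$, while Eq. (4) and Theorem 3 also cover pure box disorder. The third-order measurement needs single-spin resolution. Finally, we do not prove that the chain has an MBL phase. Theorem 3 holds whether or not it does.

---

## Supplemental Material for Exact Spin Noise Tests of Many-Body Localization

We first establish four estimates and then prove Theorems 1 and 2. Write $H=H_0+\sum_bV_b$, where $H_0$ contains the fields and $V_b$ are the bond terms. Let $\Lambda_\ell=[-\ell,\ell]$, let $n$ be the number of sites, and let $\mathbf 1=(1,\dots,1)$. The constants in the lemmas do not depend on the fields, which matters because the fields are unbounded.

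We begin with the Lieb–Robinson bound [13] in the form we need.

**Lemma 1.** *Let $O$ be supported on an interval, and let all bond terms have norm at most $\kappa$. Let $O_m(t)$ be evolved with the part of $H$ within distance $m$ of that interval. Evolving on any larger interval changes $O_m(t)$ by at most $2\|O\|e^{6\kappa|t|-m}$.*

*Proof.* Fix the left end. Let $d_b(t)$ be the norm of the change when the right end moves from distance $b-1$ to $b$. The added bond commutes with the operator evolved up to distance $b-2$. Duhamel's formula therefore gives $d_b(t)\le2\kappa\int_0^{|t|}d_{b-1}$, with $d_1\le2\kappa|t|\,\|O\|$. Thus

$$d_b\le\|O\|(2\kappa|t|)^b/b!\le\|O\|e^{6\kappa|t|-b}.$$

Sum over $b>m$ at both ends. ∎

Next we control the thermal state at all temperatures. The block construction is due to Kimura and Kuwahara [19], and clustering uniform in the fields appears in Ref. [20]. We include a proof of the variant used here.

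**Lemma 2.** *Let $\Lambda$ and $\Lambda'$ be intervals with the same left end, both reaching site $i+d$. Let $X$ act on sites $\le i$. Let $Y$ act on sites $\ge i+d$ of $\Lambda$, with $1\le Y\le2$. Then*

$$\Big|\frac{\langle XY\rangle_\Lambda}{\langle Y\rangle_\Lambda}-\langle X\rangle_{\Lambda'}\Big|\le A\|X\|e^{-c\sqrt d},$$

*where $A$ and $c$ depend only on $\theta=\beta\kappa$. The mirror statement also holds.*

*Proof.* The case $\beta=0$ is trivial. Otherwise we use quantum belief propagation [21], which states that $e^{-\beta(H+V)}=\xi e^{-\beta H}\xi^\dagger$. Here $\xi=\xi(1)$, $\xi(0)=1$, and

$$\frac{d\xi}{ds}=-\frac\beta2\Phi_s\xi,\qquad\Phi_s=\int dt\,\phi(t)\,e^{-it(H+sV)}Ve^{it(H+sV)}.$$

The function $\phi(t)=\frac2{\pi\beta}\ln\coth\frac{\pi|t|}{2\beta}$ is a probability density with exponential tails. For a bond term $V$ it follows that $\|\xi^{\pm1}\|\le e^{\theta/2}$.

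Place $k$ adjacent windows of $2m$ sites strictly between $i$ and $i+d$, and cut the central bond of each. This leaves blocks $0,\dots,k$, with normalized Gibbs states $\Omega_p$ and product state $\Omega$. Restore the cut bonds one at a time, using operators $\xi_1,\dots,\xi_k$.

Let $\xi_p'$ be the same operator built from window $p$ alone. Lemma 1 and the tail of $\phi$ give $\|\xi_p-\xi_p'\|\le Ae^{-cm}$. The $\xi'_p$ have disjoint supports and commute with $X$ and $Y$. Put $W_p=\xi_p'^\dagger\xi_p'$, so that $e^{-\theta}\le W_p\le e^\theta$. Both before and after replacing $\xi_p$ by $\xi'_p$, the normalizing trace is at least $e^{-k\theta}$. Hence

$$\frac{\langle XY\rangle_\Lambda}{\langle Y\rangle_\Lambda}=\frac{{\rm Tr}\,\Omega XY\prod_pW_p}{{\rm Tr}\,\Omega Y\prod_pW_p}+O\big(\|X\|\,ke^{2k\theta-cm}\big). \tag{S1}$$

Now trace out blocks from the right:

$$E_k={\rm tr}_k(\Omega_kW_kY),\qquad E_p={\rm tr}_p(\Omega_pW_pE_{p+1}).$$

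The ratio in Eq. (S1) becomes ${\rm Tr}(\Omega_0XE_1)/{\rm Tr}(\Omega_0E_1)$. The same steps for $\Lambda'$, with $Y=1$, use the same maps and change only the starting operator, to some $E_k'$.

The operators $W_p$ and $E_{p+1}$ act on disjoint sites. So $E_p$ lies between $e^{-\theta}$ and $e^\theta$ times the number ${\rm Tr}\,\Omega_pE_{p+1}$. Each map therefore has an image of diameter at most $4\theta$ in Hilbert's projective metric,

$$d_H(E,E')=\ln\inf\{b/a:\ aE'\le E\le bE'\}.$$

Likewise $d_H(E_k,E_k')\le4\theta$. Birkhoff's theorem [22] says that a positive linear map whose image has diameter $D$ contracts $d_H$ by the factor $\tanh(D/4)$. Thus $d_H(E_1,E_1')\le4\theta\tanh^{k-1}\theta$.

If $0\le X\le1$, then $X$ commutes with $E_1$ and $E'_1$, so the two ratios agree within a factor $e^{d_H(E_1,E_1')}$. General $X$ follows by linearity. Choose $k$ to be a small multiple of $\sqrt d$ and $m=\lfloor(d-1)/2k\rfloor$. ∎

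Taking $Y=1$ shows that the infinite-chain state exists. Taking $X=S^z_i$, $Y=\frac32+S^z_j$ and $\Lambda'=\Lambda$ shows that spin covariances are summable. Hence the total magnetization satisfies

$${\rm Var}(S^z_\Lambda)\le\chi n, \tag{S2}$$

with $\chi$ depending only on $\beta\kappa$.

The third estimate concerns the disorder average. For a bounded function $F$ of $n$ fields, the Gaussian integral defining $\mathbb EF$ is holomorphic in $\eta$ and $w=\sigma^2$ for ${\rm Re}\,w>0$.

**Lemma 3.** *Suppose $F(h+\delta\mathbf 1)$ is holomorphic and bounded for ${\rm Im}\,\delta$ between $0$ and $y$. For $y=0$, boundedness suffices. Then*

$$|\mathbb EF|\le e^{n\lambda(y)}\sup_h|F(h+iy\mathbf 1)|,\qquad\lambda(y)=\frac12\ln\frac{|w|}{{\rm Re}\,w}+\frac{(|y|+|{\rm Im}\,\eta|)^2}{2\,{\rm Re}\,w}.$$

*Proof.* Fix the $u_i$ and the differences of the fields, and shift the contour of the mean field by $iy$. Each Gaussian weight then has a mean $a$ with $|{\rm Im}\,a|\le|y|+|{\rm Im}\,\eta|$. Completing the square shows that its modulus integrates to $(|w|/{\rm Re}\,w)^{1/2}\exp[({\rm Im}\,a)^2/(2\,{\rm Re}\,w)]$. ∎

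The last estimate is a cluster expansion at high temperature. Write $Z(h)$ for the partition function.

**Lemma 4.** *Let $\beta\kappa\le1/25$.*

*(i) For $\beta|y|\le1/2$, we have $|Z(h+iy\mathbf 1)|\ge e^{-n\beta^2y^2/2}Z(h)$.*

*(ii) Let $X=\{O,S^-_r\}$ with $O$ supported on $\Lambda_m$. Let $G_\ell(z)$ be its thermal average on $\Lambda_\ell$, for $\ell\ge m$, with all bond terms multiplied by $z$. Set $G_\ell=0$ if $\ell<|r|$. For $\beta\kappa|z|\le1/25$, $G_\ell$ is analytic and bounded by $2^{n/2}\|X\|$, and*

$$|G_\ell-G_{\ell-1}|\le3^{m+1}(2/3)^\ell\|X\|\qquad(\ell>m).$$

*Proof.* Expand $e^{-\beta H}$ in the bond terms. By Hölder's inequality, the terms that use exactly a given set of $k$ bonds have total trace norm at most $Z_0(e^{\beta\kappa|z|}-1)^k$, where $Z_0={\rm Tr}\,e^{-\beta H_0}$. These terms factorize over connected intervals.

A shift by $iy\mathbf 1$ multiplies $e^{-\beta H}$ by a commuting product unitary. Also $|\cosh(a+ib)|\ge\cosh a\,|\cos b|$. So in $\Xi=Z(h+iy\mathbf 1)/Z_0(h+iy\mathbf 1)$, an interval with $k$ bonds has a weight $\zeta$ satisfying

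$$|\zeta|\le q^k,\qquad q=\frac{e^{\beta\kappa|z|}-1}{\cos^2(\beta y/2)}.$$

We have $q\le0.13$ in two cases: when $y=0$ and $\beta\kappa|z|\le3/25$, and when $z=1$ and $\beta|y|\le1$.

For the chain ending at site $b$,

$$\Xi_b=\Xi_{b-1}+\sum_{k\ge1}\zeta([b-k,b])\,\Xi_{b-k-1}.$$

Induction on $b$ gives

$$|\Xi_b/\Xi_{b-1}-1|\le\sum_{k\ge1}(q/0.8)^k\le1/5. \tag{S3}$$

For (i), Eq. (S3) shows that $\psi(\delta)=\ln\Xi(h+\delta\mathbf 1)$ is analytic and bounded by $n/4$ for $\beta|\delta|\le1$. It is real for real $\delta$, so only even powers contribute to ${\rm Re}\,\psi(iy)$. Cauchy's estimates give ${\rm Re}\,\psi(iy)\ge\psi(0)-n\beta^2y^2/3$. The ratio of the $Z_0$ factors is at least $\cos^n(\beta y/2)\ge e^{-n\beta^2y^2/6}$. Multiplying the two bounds proves (i).

For (ii), on the larger disc $\beta\kappa|z|\le3/25$ we have

$$|G_\ell|\le(e^{0.12}/0.8)^n\|X\|\le2^{n/2}\|X\|.$$

Temporarily give each bond its own coupling. If the coupling of a bond outside $\Lambda_m$ vanishes, the state factorizes there. The far factor either cancels against the partition function, or contains $S^-_r$ and has zero trace. In both cases the average is independent of all couplings beyond that bond.

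Any monomial containing an outermost bond of $\Lambda_\ell$ therefore contains at least $\ell-m$ bonds. These monomials make up $G_\ell-G_{\ell-1}$, which consequently vanishes to order $z^{\ell-m}$. The Schwarz lemma, applied on the disc of one third the radius, completes the proof. ∎

**Proof of Theorem 1.** Define

$$F_\ell=\langle\{S^+_0(t),S^-_r\}\rangle_{\Lambda_\ell},\qquad D_\ell=F_\ell-F_{\ell-1},\qquad f_r=\lim_{\ell\to\infty}F_\ell,$$

with both the state and the dynamics restricted to $\Lambda_\ell$, and with $F_\ell=0$ for $\ell<|r|$. Conservation of the total $S^z$ gives $\mathcal C_r=\frac12{\rm Re}\,\mathbb Ef_r$. For any $L$,

$$\mathbb Ef_r=\mathbb EF_L+\sum_{\ell>L}\mathbb ED_\ell. \tag{S4}$$

Since $S^z_\Lambda$ commutes with $H_\Lambda$, a uniform shift $\delta$ multiplies $S^+_0(t)$ by $e^{i\delta t}$. It also multiplies the Gibbs weight by $e^{-\beta\delta S^z_\Lambda}$. Choosing $y$ with the sign of $t$, we obtain

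$$|F_\ell(h+iy\mathbf 1)|\le2e^{-|yt|}\,\frac{Z(h)}{|Z(h+iy\mathbf 1)|}. \tag{S5}$$

*(a)* By Eq. (S2),

$$\frac{|Z(h+iy\mathbf 1)|}{Z(h)}=\big|\langle e^{-i\beta yS^z_\Lambda}\rangle\big|\ge1-\tfrac12\beta^2y^2\chi n.$$

This is at least $1/2$ for $|y|\le c/\sqrt n$. Take $|y|=c/\sqrt n$, and let $(\eta,w)$ range over a complex neighborhood of radius $c/\sqrt n$ around a real point. There $n\lambda(y)\le A$, so Lemma 3 gives

$$|\mathbb EF_\ell|\le Ae^{-c|t|/\sqrt n},\qquad|\mathbb ED_\ell|\le A\sup_h|D_\ell|.$$

By Cauchy's estimates, each derivative in $\eta$ or $w$ costs a factor $A\sqrt n$.

Choose $L=\lceil v|t|\rceil+2|r|+2$. For $\ell>L$, replace $S^+_0(t)$ by its evolution on $\Lambda_{\lfloor\ell/2\rfloor}$. Lemma 1 bounds the error, and Lemma 2, applied at each end, compares the two states. Thus

$$|D_\ell|\le A\big(e^{6\kappa|t|-\ell/2}+e^{-c\sqrt\ell}\big)\le Ae^{-c\sqrt\ell}.$$

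Equation (S4) now bounds every derivative of $\mathbb Ef_r$ in $(\eta,\sigma)$ by $Ae^{-c\sqrt{|t|}}$, locally uniformly in these parameters. The Fourier integral can therefore be differentiated any number of times in $(\omega,\eta,\sigma)$.

*(b)* Use Lemma 1 and Lemma 4(ii) with $m=\lfloor\ell/4\rfloor$. Since $2\cdot3^{-3/4}<e^{-1/8}$, they give

$$|D_\ell|\le Ae^{6\kappa|t|-\ell/8}$$

with an absolute constant $A$. Choose $L=\lceil v|t|\rceil$. For $\ell>L$ we have $6\kappa|t|\le\ell/32$, so $|D_\ell|\le Ae^{-3\ell/32}$.

Restrict $(\eta,w)$ to a fixed complex neighborhood on which $\lambda(0)\le1/64$. Then $|\mathbb ED_\ell|\le Ae^{-\ell/16}$. Since $D_\ell=0$ for $\ell<|r|$,

$$\sum_{\ell>L}|\mathbb ED_\ell|\le Ae^{-(v|t|+|r|)/32}.$$

For the first term of Eq. (S4), take $|y|=8\gamma$. Then $\beta|y|\le1/8$ and $|y|\le v/4$. At real parameters,

$$\lambda(y)+\tfrac12\beta^2y^2=|y|/8v.$$

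After shrinking the neighborhood, the left side is at most $|y|/4v$ throughout it. Combine Eq. (S5) with Lemmas 3 and 4(i), using $n\le2v|t|+3$. This gives $|\mathbb EF_L|\le Ae^{-|yt|/2}$. This term vanishes unless $|r|\le v|t|+1$.

Together with $\gamma\le v/32$, these estimates prove Eq. (2) on the whole neighborhood. The same argument applies to the complex conjugate of $f_r$. Hence $P_r$ is holomorphic in $(\eta,w)$ there and in $\omega$ for $|{\rm Im}\,\omega|<\gamma$. ∎

**Proof of Theorem 2.** Fix $r\ne0$, and expand both the dynamics and the state in the bond terms.

The counting used for Eq. (9) shows that the order-$j$ term of $S^+_0(t)$ is supported on $\Lambda_j$ and has norm at most $(j+1)(2\kappa|t|)^j$. The remainder after order $j-1$ obeys the same norm bound.

By Lemma 4(ii), the infinite-chain averages of these terms are analytic and bounded on the disc $\beta\kappa|z|\le1/25$. So the order-$k$ term of the state, and the remainder after order $k-1$, each cost a factor $A(\beta\kappa)^k$.

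Label the contributions to $f_r$ by $(j,k)$. The term $(0,0)$ vanishes. Everything other than $(1,0)$, $(0,1)$ and $(2,0)$ is bounded by

$$A(\kappa^3|t|^3+\beta\kappa^2|t|+\beta^2\kappa^2).$$

Put $e_j=e^{ih_jt}$ and $\mu_j=-\frac12\tanh(\beta h_j/2)$. The first-order terms vanish unless $|r|=1$, and we take $r=1$. Equation (9) gives $-J_\perp\mu_0(e_0-e_1)/(h_0-h_1)$ for the term $(1,0)$. To first order in the state,

$$\langle S^+_0S^-_1\rangle=\frac{J_\perp}2\,\frac{\mu_0-\mu_1}{h_0-h_1},$$

and the term $(0,1)$ is $2e_0$ times this. Their sum is

$$f^{\rm th}=J_\perp\,\frac{\mu_0e_1-\mu_1e_0}{h_0-h_1}. \tag{S6}$$

In the term $(2,0)$, replace the product Gibbs state by the normalized trace ${\rm tr}$. After disorder averaging, this costs at most $A\beta(\eta+\sigma)\kappa^2t^2$.

Use the inner product $2\,{\rm tr}(X^\dagger Y)$, for which $\mathcal L_V=[\sum_bV_b,\cdot\,]$ is self-adjoint. The operators $\mathcal L_VS^+_0$ and $\mathcal L_VS^+_r$ overlap only if sites $0$ and $r$ share a bond. For $r=1$, the common components are the orthonormal operators $b_0=2S^z_1S^+_0$ and $b_1=2S^z_0S^+_1$:

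$$\mathcal L_VS^+_0=\tfrac12(J_zb_0-J_\perp b_1)+\dots,\qquad\mathcal L_VS^+_1=\tfrac12(J_zb_1-J_\perp b_0)+\dots$$

Under $H_0$, $b_j$ has frequency $h_j$. The two time integrals therefore give second divided differences of $e(h)=e^{iht}$:

$$f^{\rm int}=-\frac{J_\perp J_z}4\big(e[h_0,h_0,h_1]+e[h_0,h_1,h_1]\big)=-\frac{J_\perp J_z}4\,\frac{e'(h_0)-e'(h_1)}{h_0-h_1}. \tag{S7}$$

To average Eqs. (S6) and (S7), split each into two principal-value integrals, which are equal by symmetry. An integration by parts in the second gives

$$\mathbb E(f^{\rm th}+f^{\rm int})=\int d\omega\,e^{i\omega t}\Big\{J_\perp\rho\,\mathcal H[\rho\tanh(\beta h/2)]+\tfrac12J_\perp J_z(\rho\,\mathcal H\rho)'\Big\}.$$

The expression in braces is even and equals $P_*/2\pi$. Adjacent beams contain exactly one nearest-neighbor pair with one spin in each beam. Summing the errors over all pairs proves Eq. (4).

For Eq. (5), the hypotheses imply $\gamma\ge c\sigma$, so Theorem 1(b) gives $|\mathcal C_{\rm cr}(t)|\le Ae^{-c\sigma|t|}$. Shifting both fields by $iy$, with $|y|=\sigma$ and $y$ of the sign of $t$, bounds Eqs. (S6) and (S7) by

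$$A\big[\kappa(\beta+|t|)+\kappa^2t^2\big]e^{-\sigma|t|}.$$

Lemma 3 then gives $|\mathcal C_*(t)|\le Ae^{-\sigma|t|/2}$.

Split the Fourier integral at $|t|=A\sigma^{-1}\ln(\sigma/\kappa)$. For $A$ large enough, the tails contribute $O(\kappa^3/\sigma^4)$. Integrating Eq. (4) over the remaining interval gives Eq. (5). ∎
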